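\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short proof of the existence of normalized solutions to Schr\"odinger equations with potential and inhomogeneous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give short proofs of the existence theorems of Bartsch, Qi and Zou for
\[
 -\De u+V(x)u+\la u=|u|^{q-2}u+\be|u|^{p-2}u,\qquad \|u\|_2^2=\al,
\]
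where $2<p<2+\frac4N<q<2^*$, on large domains $r\Om$ and on $\R^N$. On $r\Om$ an explicit rescaling of the mountain pass paths yields a Palais-Smale sequence that is bounded uniformly in $r$. On $\R^N$ the solution with negative energy is a local minimizer, and the one with positive energy comes from an extremum of a function of $N$ variables. No monotonicity trick, blow-up analysis, Liouville theorem or profile decomposition is used, and several hypotheses on $V$ can be dropped.
\end{abstract}

\section{Introduction and main results}

The flow of the nonlinear Schr\"odinger equation
\[
 i\partial_t\psi+\De\psi-V(x)\psi+|\psi|^{q-2}\psi+\be|\psi|^{p-2}\psi=0
\]
preserves the mass $\|\psi(t,\cdot)\|_2^2$. A standing wave $\psi=e^{i\la t}u(x)$ of given mass $\al>0$ on an open set $D\subset\R^N$ corresponds to a solution $(\la,u)$ of
\begin{equation}\label{eq}
\begin{cases}
 -\De u+V(x)u+\la u=|u|^{q-2}u+\be|u|^{p-2}u\quad\text{in } D,\\
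 u\in H^1_0(D),\quad \|u\|_2^2=\al.
\end{cases}
\end{equation}
Throughout, $N\ge3$, $2<p<2+\frac4N<q<2^*=\frac{2N}{N-2}$ and $\be\in\R$. Functions are extended by zero, and integrals are taken over $\R^N$. The solutions of \eqref{eq}, called normalized solutions, are the critical points of
\[
 E_V(u)=\frac12\|\nabla u\|_2^2+\frac12\int Vu^2\,dx-\frac1q\|u\|_q^q-\frac\be p\|u\|_p^p
\]
on $S_\al\cap H^1_0(D)$, where $S_\al=\{u\in H^1(\R^N):\|u\|_2^2=\al\}$. There are two obstacles to finding them. Palais-Smale sequences need not be bounded, and on $\R^N$ the bounded ones may lose mass at infinity.

For constant $V$ and $D=\R^N$, Jeanjean \cite{J97} removed the first obstacle with the help of mass preserving dilations, and Soave \cite{So} treated the combined powers in \eqref{eq}. Decaying potentials were studied by Ikoma and Miyamoto \cite{IM} for mass subcritical nonlinearities, and in \cite{BMRV,MRV} for a single mass supercritical power. The case of a potential together with an inhomogeneous mass supercritical nonlinearity was left open in \cite{BMRV}.

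Bartsch, Qi and Zou \cite{BQZ} solved this problem for \eqref{eq}. On large bounded domains they apply the monotonicity trick \cite{J99,BCJS} to a family of auxiliary equations, and they control the solutions by blow-up arguments and Liouville theorems. They then pass to $\R^N$ by means of a profile decomposition, decay estimates on annuli and a local Pohozaev identity. The monotonicity trick is also the source of bounded Palais-Smale sequences in the later papers \cite{JZ,LL,PVY,SZ} on bounded domains. For radial and periodic potentials it has been combined with Morse index bounds and blow-up analysis \cite{CJ,HIJ}.

Here we prove all six existence theorems of \cite{BQZ} without these tools. We need some notation. Let $s_+=\max\{s,0\}$, $s_-=\min\{s,0\}$ and
\[
 a=\frac{N(p-2)}2,\qquad b=\frac{N(q-2)}2,\qquad \sigma=\frac{b-2}{b-a}\in(0,1),
\]
so that $0<a<2<b<q$. We write $S$, $C_{N,p}$, $C_{N,q}$ for the best constants in
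\[
 S\|u\|_{2^*}^2\le\|\nabla u\|_2^2,\qquad
 \|u\|_p^p\le C_{N,p}\|u\|_2^{p-a}\|\nabla u\|_2^a,\qquad
 \|u\|_q^q\le C_{N,q}\|u\|_2^{q-b}\|\nabla u\|_2^b.
\]
The first hypothesis of \cite{BQZ} is:
\begin{itemize}
\item[$(V_0)$] $V$ is continuous and bounded, $V\in L^{N/2}(\R^N)$, and $\kappa:=1-S^{-1}\|V_-\|_{N/2}>0$.
\end{itemize}
If $V$ is $C^1$ we put $\ti V(x)=x\cdot\nabla V(x)$. We define $\al_V=\infty$ if $\be\le0$, and
\[
 \al_V^{2/N}=\frac\kappa2\left(\frac{p\sigma}{\be C_{N,p}}\right)^{\sigma}
 \left(\frac{q(1-\sigma)}{C_{N,q}}\right)^{1-\sigma}\qquad\text{if }\be>0.
\]
Let $\Om$ be a bounded smooth domain that is star-shaped with respect to $0\in\Om$; every convex domain containing $0$ is star-shaped in this sense. Put $\Om_r=r\Om$ and $S_{r,\al}=S_\al\cap H^1_0(\Om_r)$. A solution on $\Om_r$ is of mountain pass type if it is a critical point of $E_V|_{S_{r,\al}}$ at a mountain pass level, see \eqref{level}. It is of local minimum type if it is a local minimizer of $E_V|_{S_{r,\al}}$.

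\begin{thm}\label{A}
Let $\be\in\R$, and let $V\in C^1(\R^N)$ satisfy $(V_0)$ with $\ti V$ bounded.
\begin{itemize}
\item[\rm(i)] For each $0<\al<\al_V$ there is $r_\al>0$ such that, for all $r>r_\al$, problem \eqref{eq} on $\Om_r$ has a solution $(\la_{r,\al},u_{r,\al})$ of mountain pass type with $u_{r,\al}>0$ and $E_V(u_{r,\al})>0$. These solutions satisfy $\sup_{r>r_\al}\|u_{r,\al}\|_\infty<\infty$.
\item[\rm(ii)] There is $\bar\al\in(0,\al_V)$ such that $\liminf_{r\to\infty}\la_{r,\al}>0$ whenever $0<\al\le\bar\al$.
\end{itemize}
\end{thm}

\begin{thm}\label{B}
Let $\be>0$, let $V$ satisfy $(V_0)$, and let $0<\al<\al_V$. There is $r_\al>0$ such that, for all $r>r_\al$, problem \eqref{eq} on $\Om_r$ has a solution $(\la_{r,\al},u_{r,\al})$ of local minimum type with $u_{r,\al}>0$ and $E_V(u_{r,\al})<0$. These solutions satisfy $\sup_{r>r_\al}\|u_{r,\al}\|_\infty<\infty$ and $\inf_{r>r_\al}\la_{r,\al}>0$.
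\end{thm}

On the whole space, \cite{BQZ} imposes a second hypothesis.
\begin{itemize}
\item[$(V_1)$] $V\in C^1(\R^N)$, $V(x)\to0$ as $|x|\to\infty$, and for some $\rho\in(0,1)$ and all $\tau>0$,
\[
 \liminf_{|x|\to\infty}\ \inf_{y\in B(x,\rho|x|)}\big(x\cdot\nabla V(y)\big)e^{\tau|x|}>0.
\]
\end{itemize}
We use it only for the solution with negative energy.

\begin{thm}\label{C}
Let $\be>0$ and let $V$ satisfy $(V_0)$ and $(V_1)$. For each $0<\al<\al_V$, problem \eqref{eq} on $\R^N$ has a solution $(\la_\al,u_\al)$ with $u_\al>0$, $\la_\al>0$ and $E_V(u_\al)<0$.
\end{thm}

\begin{thm}\label{D}
Let $\be\in\R$ and $V\in L^\infty(\R^N)\cap L^{N/2}(\R^N)$. There is $\bar\al>0$ such that, for each $0<\al\le\bar\al$, problem \eqref{eq} on $\R^N$ has a solution $(\la_\al,u_\al)$ with $u_\al>0$, $\la_\al>0$ and $E_V(u_\al)>0$. Furthermore $E_V(u_\al)\to\infty$ as $\al\to0$.
\end{thm}

\begin{remark}\rm
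We compare with \cite{BQZ}, using the numbering of the arXiv version of June 2023.

a) Theorems \ref{B} and \ref{C} contain Theorems 1.3 and 1.6 there, with the same constant $\al_V$.

b) Theorem \ref{A} contains Theorem 1.1 ($\be\le0$) and Theorem 1.4 ($\be>0$) there. The assumption $\|\ti V_+\|_{N/2}<2S$ in the former is not needed. The latter is stated for $\al<\ti\al_V$, where for a certain $A=A_{p,q}>0$
\[
 \ti\al_V^{2/N}=\frac\kappa b\left(\frac p{\be C_{N,p}}\right)^\sigma
 \left(\frac q{C_{N,q}}\right)^{1-\sigma}\frac{A^\sigma}{1+A}.
\]
Since $A^\sigma/(1+A)\le\sigma^\sigma(1-\sigma)^{1-\sigma}$ and $b>2$, we have $\ti\al_V<\al_V$.

c) Theorem \ref{D} contains Theorems 1.8 and 1.9 there. It requires neither $(V_1)$ nor any smallness or regularity of $V$. In \cite{BQZ} one non-explicit threshold serves both for these theorems and for the sign of $\la_{r,\al}$. That formulation follows by taking the smaller of the two numbers $\bar\al$ in Theorems \ref{A} and \ref{D}. Our solutions on $\R^N$ are constructed directly, and we do not claim that they are limits of the $u_{r,\al}$.
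\end{remark}

\begin{remark}\rm
a) The main observation on bounded domains is Lemma \ref{squeeze}. Of the dilations used in \cite{J97}, only those that shrink the support act on $H^1_0(\Om_r)$, but these are enough to bound the upper part of a mountain pass path. The deformation argument that follows is standard; it is also the last step of the monotonicity trick \cite{J99}. The geometry in Lemma \ref{geometry} is that of \cite{So,BQZ}. The eigenfunction test in Lemma \ref{sup} and the idea of reading off the sign of $\la$ from a limit of translates are taken from \cite{BQZ}.

b) Theorem \ref{C} is proved by the subadditivity method of Lions \cite{Li}. See \cite{JJLV,HIJ} for its use for local minimizers, and \cite{BM} for the relaxed constraint $\|u\|_2^2\le\al$. The role of $(V_1)$ is to give a strict inequality between the problem and its limit at infinity.

c) Theorem \ref{D} is proved by applying the perturbation method of Ambrosetti and Badiale \cite{AB,AM} to the Lagrangian of the constrained problem. Perturbative constructions of normalized solutions appear in \cite{AW,PPVV}, where the solutions concentrate at nondegenerate critical points of $V$. We need no such point, because the reduced function has a limit at infinity. The one result beyond standard variational and elliptic theory that we quote is the classical nondegeneracy of the positive solution of $-\De Q+Q=Q^{q-1}$.
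\end{remark}

Section 2 contains the proofs of Theorems \ref{A} and \ref{B}. Section 3 contains those of Theorems \ref{C} and \ref{D}.

\section{Normalized solutions in large bounded domains}

In this section $V$ satisfies $(V_0)$ and $0<\al<\al_V$. By elliptic regularity and the strong maximum principle, a nonnegative solution of \eqref{eq} on $\Om_r$ or $\R^N$ is positive, and $C^1$ up to the boundary. Testing \eqref{eq} with $u$ gives
\begin{equation}\label{mult}
 \la\al+2E_V(u)=\frac{q-2}q\|u\|_q^q+\be\,\frac{p-2}p\|u\|_p^p .
\end{equation}
The H\"older, Sobolev and Gagliardo-Nirenberg inequalities show that
\begin{equation}\label{lower}
 E_V(u)\ge h(\|\nabla u\|_2)\quad\text{if }\|u\|_2^2\le\al,\qquad h(t):=\frac\kappa2t^2-A_pt^a-A_qt^b,
\end{equation}
where $A_p=\frac{\be_+}pC_{N,p}\al^{(p-a)/2}$ and $A_q=\frac1qC_{N,q}\al^{(q-b)/2}$. The dilation $t*u(x)=t^{N/2}u(tx)$ preserves $S_\al$, and
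\begin{equation}\label{fibre}
 E_V(t*u)=\frac{t^2}2\|\nabla u\|_2^2+\frac12\int V(x/t)u^2\,dx-\frac{t^b}q\|u\|_q^q-\frac{\be t^a}p\|u\|_p^p .
\end{equation}
For $t\ge1$ it also maps $S_{r,\al}$ into itself, because $\Om$ is star-shaped.

\begin{lemma}\label{geometry}
The function $h$ attains a positive maximum at some $T>0$. There are $r_\al\ge1$, $t_1>1$ and $0\le u^0\in S_{r_\al,\al}$ such that, with $u^1=t_1*u^0$,
\[
 \|\nabla u^0\|_2<T<\|\nabla u^1\|_2,\qquad \max\{E_V(u^0),E_V(u^1)\}<h(T),
\]
and $E_V(u^0)<0$ if $\be>0$.
\end{lemma}

\begin{proof}
The first claim is clear for $\be\le0$. For $\be>0$ it follows from
\[
 \min_{t>0}\big(A_pt^{a-2}+A_qt^{b-2}\big)
 =\Big(\frac{A_p}\sigma\Big)^\sigma\Big(\frac{A_q}{1-\sigma}\Big)^{1-\sigma}
 =\frac\kappa2\Big(\frac\al{\al_V}\Big)^{2/N}<\frac\kappa2 .
\]
Fix $0\le\varphi\in C_c^\infty(\R^N)\cap S_\al$. The potential term in \eqref{fibre} is $O(t^2)$ because $V\in L^{N/2}$. Hence $E_V(t*\varphi)$ tends to $-\infty$ as $t\to\infty$ and to $0$ as $t\to0$, and it is negative for small $t$ if $\be>0$. Take $u^0=t*\varphi$ with $t$ small, and then $t_1$ and $r_\al$ large.
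\end{proof}

The next estimate replaces the blow-up analysis. It gives the $L^\infty$ bounds, and it will also prevent the solutions from vanishing as $r\to\infty$.

\begin{lemma}\label{sup}
There is $C_0>0$, independent of $r\ge1$ and $\al$, with the following property. If $(\la,u)$ is a positive solution of \eqref{eq} on $\Om_r$ and $M=u(x_0)=\max u$, then $\la\ge-C_0$, and
\[
 M\le1\qquad\text{or}\qquad M^{1-b/q}\le C_0\|u\|_{L^q(B(x_0,1))}.
\]
\end{lemma}

\begin{proof}
We have $s^{q-1}+\be s^{p-1}\ge-Cs$ for $s\ge0$. Let $\theta$ be the first Dirichlet eigenvalue of $\Om$. Testing \eqref{eq} with the first eigenfunction of $\Om_r$ gives $\la\ge-\theta-\|V\|_\infty-C$.

Let $M>1$. Then $-\De u\le C_1M^{q-1}$ in $\Om_r$, with $C_1\ge1$ independent of $r$ and $\al$. The outer normal derivative of $u$ is nonpositive, so this inequality holds weakly in all of $\R^N$. Thus $u+\frac{C_1}{2N}M^{q-1}|x-x_0|^2$ is subharmonic. Apply the mean value inequality on the ball $B$ with center $x_0$ and radius $(C_1M^{q-2})^{-1/2}\le1$. Together with H\"older's inequality it gives
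\[
 M\le|B|^{-1/q}\|u\|_{L^q(B)}+\frac M{2N}=CM^{b/q}\|u\|_{L^q(B)}+\frac M{2N}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Assume now that $V$ is $C^1$ and $\ti V$ is bounded. For $r>r_\al$ let $\Gamma_r$ be the set of continuous paths $\ga:[0,1]\to S_{r,\al}$ from $u^0$ to $u^1$, and put
\begin{equation}\label{level}
 c_r=\inf_{\ga\in\Gamma_r}\max_{s\in[0,1]}E_V(\ga(s)),\qquad
 \ell=2+\max_{1\le t\le t_1}E_V(t*u^0).
\end{equation}
Every such path meets the set $\{\|\nabla u\|_2=T\}$. Therefore
\[
 \max\{0,E_V(u^0),E_V(u^1)\}<h(T)\le c_r\le\ell-2 .
\]

\begin{lemma}\label{squeeze}
For $K>0$ define a continuous map $\Psi:S_\al\to S_\al$ by
\[
 \Psi(u)=\tau*|u|,\qquad \tau=\tau(u)=\max\{1,\|\nabla u\|_2/K\}.
\]
It maps each $S_{r,\al}$ into itself. If $K$ is large, independently of $r$, then $\Psi$ fixes $u^0$ and $u^1$, and every $u\in S_\al$ with $E_V(u)\le\ell-1$ satisfies:
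\begin{itemize}
\item[\rm(i)] $E_V(\Psi(u))\le E_V(u)$;
\item[\rm(ii)] if $E_V(\Psi(u))\ge0$, then $\|\nabla\Psi(u)\|_2\le\ell K$.
\end{itemize}
\end{lemma}

\begin{proof}
The invariance of $S_{r,\al}$ holds because $\tau\ge1$. Let $P(u)=\frac d{dt}E_V(t*u)|_{t=1}$. By \eqref{fibre}, for $u\in S_\al$,
\begin{align*}
 bE_V(u)-P(u)&=\frac{b-2}2\|\nabla u\|_2^2+\frac12\int(bV+\ti V)u^2\,dx-\frac{\be(b-a)}p\|u\|_p^p\\
 &\ge\frac{b-2}2\|\nabla u\|_2^2-C_\al\big(1+\|\nabla u\|_2^a\big).
\end{align*}
Choose $K\ge\|\nabla u^1\|_2$ so large that the right-hand side is at least $b\ell$ whenever $\|\nabla u\|_2\ge K$. Then $\Psi$ fixes $u^0$ and $u^1$. If $\|\nabla u\|_2\ge K$, the function $g(t)=\ell-E_V(t*u)$ satisfies
\[
 tg'(t)=-P(t*u)\ge bg(t)\qquad\text{for }t\ge1,
\]
so $g(t)\ge t^bg(1)$. Since $E_V(|u|)=E_V(u)$, and since $\tau=1$ if $\|\nabla u\|_2\le K$, we obtain
\[
 \ell-E_V(\Psi(u))\ge\tau^b\big(\ell-E_V(u)\big)\qquad\text{for all }u\in S_\al .
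\]
Let $\ell-E_V(u)\ge1$. Then (i) follows from $\tau\ge1$. If moreover $E_V(\Psi(u))\ge0$, then $\tau^2\le\tau^b\le\ell$. Hence $\|\nabla\Psi(u)\|_2=\tau\|\nabla u\|_2\le\tau^2K\le\ell K$.
\end{proof}

We use the deformation lemma in the following form.

\begin{lemma}[{\cite[Lemma 5.15]{Wi}}]\label{deform}
Let $\mathcal K\subset S_{r,\al}$, $c\in\R$ and $\eps>0$. Suppose that the derivative of $E_V|_{S_{r,\al}}$ has norm at least $8\sqrt\eps$ at every $u\in S_{r,\al}$ with $|E_V(u)-c|\le2\eps$ and $\dist(u,\mathcal K)\le2\sqrt\eps$. Then there is a continuous map $\Theta:S_{r,\al}\to S_{r,\al}$ that fixes all $u$ with $|E_V(u)-c|>2\eps$ and maps $\mathcal K\cap\{E_V\le c+\eps\}$ into $\{E_V\le c-\eps\}$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{A}]
(i) Let $\mathcal K=\{u\in S_{r,\al}:u\ge0,\ \|\nabla u\|_2\le\ell K\}$. Let $\eps\in(0,1)$ satisfy $c_r-2\eps>\max\{0,E_V(u^0),E_V(u^1)\}$, and pick $\ga\in\Gamma_r$ with $E_V\circ\ga\le c_r+\eps$. By Lemma \ref{squeeze}, $\Psi\circ\ga\in\Gamma_r$, and each point of this path has negative energy or lies in $\mathcal K\cap\{E_V\le c_r+\eps\}$. If the hypothesis of Lemma \ref{deform} held with $c=c_r$, then $\Theta\circ\Psi\circ\ga$ would be a path in $\Gamma_r$ with energy at most $c_r-\eps$. This is impossible.

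Letting $\eps\to0$, we find a Palais-Smale sequence $(u_n)$ for $E_V|_{S_{r,\al}}$ at level $c_r$ with $\dist(u_n,\mathcal K)\to0$. In particular it is bounded. So is $\la_n=-E_V'(u_n)u_n/\al$, and
\[
 -\De u_n=|u_n|^{q-2}u_n+\be|u_n|^{p-2}u_n-(V+\la_n)u_n+o(1)\quad\text{in }H^{-1}(\Om_r).
\]
By Rellich's theorem the right-hand side converges along a subsequence. Hence $u_n$ converges in $H^1_0(\Om_r)$ to a critical point $u_{r,\al}\in\mathcal K$ with energy $c_r>0$. Since $\ell K$ does not depend on $r$, the $u_{r,\al}$ are bounded in $H^1(\R^N)$. By Lemma \ref{sup} and $b<q$, they are bounded in $L^\infty$.

\smallskip
(ii) We drop the index $\al$. In this part all constants are independent of $\al$ and $r$. Let $x_r$ be a maximum point of $u_r$. If $u_r(x_r)\le1$, then \eqref{mult} and $\la_r\ge-C_0$ give $h(1)\le h(T)\le c_r\le C\al$. This fails for small $\al$, because $h(1)\to\kappa/2$ as $\al\to0$. Fix such an $\al$. Then Lemma \ref{sup} gives
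\begin{equation}\label{nonvan}
 \|u_r\|_{L^q(B(x_r,1))}\ge1/C_0\qquad\text{for all }r>r_\al .
\end{equation}

By \eqref{mult} the $\la_r$ are bounded. Take a sequence $r\to\infty$ along which $\la_r\to\la:=\liminf_{r\to\infty}\la_r$. After passing to a subsequence, we are in one of three cases.
\begin{itemize}
\item The points $x_r$ are bounded. Put $y_r=0$ and $W=V$.
\item $|x_r|\to\infty$ and $\dist(x_r,\partial\Om_r)\to\infty$. Put $y_r=x_r$ and $W=0$.
\item $\dist(x_r,\partial\Om_r)$ is bounded. Let $y_r$ be a point of $\partial\Om_r$ nearest to $x_r$, and put $W=0$.
\end{itemize}
In each case $x_r-y_r$ is bounded and $V(\cdot+y_r)\to W$ in $L^{N/2}_{loc}$. In the first two cases the sets $\Om_r-y_r$ exhaust $\Sigma=\R^N$. In the third case, since $\Om$ is smooth, a subsequence of them converges locally to a half-space $\Sigma$ with $0\in\partial\Sigma$. Along a further subsequence, $u_r(\cdot+y_r)\rightharpoonup w\ge0$ in $H^1(\R^N)$. Then $\|w\|_2^2\le\al$, and $\|w\|_q\ge1/C_0$ by \eqref{nonvan} and Rellich's theorem. Moreover $w$ vanishes outside $\Sigma$, so $w\in H^1_0(\Sigma)$, and
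\[
 -\De w+(W+\la)w=w^{q-1}+\be w^{p-1}\quad\text{in }\Sigma .
\]
There is no need to exclude the half-space. The boundary term of the Pohozaev identity contains the factor $x\cdot\mathbf n$, which vanishes on $\partial\Sigma$. So in all three cases
\[
 \frac{N-2}2\|\nabla w\|_2^2+\frac12\int\big(N(W+\la)+\ti W\big)w^2\,dx=\frac Nq\|w\|_q^q+\frac{N\be}p\|w\|_p^p .
\]
Subtracting $\frac{N-2}2$ times the equation tested with $w$, we get
\[
 \int\Big(\la+W+\frac12\ti W\Big)w^2\,dx=\Big(1-\frac bq\Big)\|w\|_q^q+\be\Big(1-\frac ap\Big)\|w\|_p^p
 \ge\frac12\Big(1-\frac bq\Big)\|w\|_q^q-C\|w\|_2^2,
\]
where the last step uses $2<p<q$. Hence $(\la+C)\|w\|_2^2\ge c$ for some constants $C,c>0$. It follows that $\la\ge c/\al-C$, which is positive for small $\al$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $\be>0$ and $r>r_\al$. By Rellich's theorem the set $\{u\in S_{r,\al}:\|\nabla u\|_2\le T\}$ is weakly compact, and $E_V$ is weakly lower semicontinuous on it. So $E_V$ has a minimizer $u_{r,\al}$ in this set, which we may take nonnegative. Since $E_V(u_{r,\al})\le E_V(u^0)<0<h(T)$, inequality \eqref{lower} gives $\|\nabla u_{r,\al}\|_2<T$. Thus $u_{r,\al}$ is a local minimizer on $S_{r,\al}$ and solves \eqref{eq}. Lemma \ref{sup} gives the uniform $L^\infty$ bound, and \eqref{mult} gives $\la_{r,\al}\ge-2E_V(u^0)/\al>0$. \qed

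\section{Normalized solutions in $\R^N$}

\subsection{Proof of Theorem \ref{C}}

Assume the hypotheses of Theorem \ref{C}, and let $T$ be as in Lemma \ref{geometry}. For $W\in\{V,0\}$ put
\[
 \mathcal B=\{u\in H^1(\R^N):\|u\|_2^2\le\al,\ \|\nabla u\|_2\le T\},\qquad e_W=\inf_{\mathcal B}E_W .
\]
Since $\kappa\le1$, inequality \eqref{lower} holds for $E_0$ as well. By \eqref{lower} and \eqref{fibre} we have $-\infty<e_W<0$.

\begin{lemma}\label{min}
Let $u_n\ge0$ be a minimizing sequence for $e_W$ with $u_n\rightharpoonup u\ne0$. Then $E_W(u)=e_W$, and $u$ is a positive solution of \eqref{eq} on $\R^N$ with potential $W$ and some $\la>0$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{subadd}
 E_W(v)\ge\frac{\|v\|_2^2}\al\,e_W\quad\text{for }v\in\mathcal B,\quad\text{with strict inequality if }0<\|v\|_2^2<\al .
\end{equation}
Only the case $E_W(v)<0$, $0<\|v\|_2^2<\al$ needs a proof. In this case $E_W(sv)<s^2E_W(v)<0$ for all $s>1$, since $\be>0$. Let $s_0=\sqrt\al/\|v\|_2$. By \eqref{lower} we have $s\|\nabla v\|_2\ne T$ for $1\le s\le s_0$. Hence $s_0v\in\mathcal B$ and $e_W\le E_W(s_0v)<s_0^2E_W(v)$, which is \eqref{subadd}.

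The quantities $\|\cdot\|_2^2$ and $\|\nabla\cdot\|_2^2$ split, up to $o(1)$, along $u_n=u+(u_n-u)$. By the Brezis-Lieb lemma, so does $E_W$. As $u\neq0$, it follows that $u_n-u\in\mathcal B$ for large $n$, and \eqref{subadd} gives
\[
 e_W=E_W(u)+E_W(u_n-u)+o(1)\ge E_W(u)+\Big(1-\frac{\|u\|_2^2}\al\Big)e_W+o(1).
\]
Comparing with \eqref{subadd} for $v=u$, we get $\|u\|_2^2=\al$ and $E_W(u)=e_W<0$. Then $\|\nabla u\|_2<T$ by \eqref{lower}, so $u$ is a local minimizer on $S_\al$. Its multiplier is positive by \eqref{mult}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
Since $e_0<0$, a nonnegative minimizing sequence for $e_0$ cannot tend to $0$ in both $L^p$ and $L^q$. By Lions' lemma \cite[Lemma 1.21]{Wi}, suitable translates of a subsequence have a nonzero weak limit. By Lemma \ref{min}, $e_0$ is attained at a positive solution $w$ of $-\De w+\la w=w^{q-1}+\be w^{p-1}$ with $\la>0$. Such a solution tends to $0$ at infinity, so the comparison principle gives $w(x)\le Ce^{-\delta|x|}$ with $\delta=\sqrt\la/2$.

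Take $y=x$ and $\tau=\delta/2$ in $(V_1)$. This gives $c,R>0$ such that $\ti V(x)\ge ce^{-\delta|x|/2}$ for $|x|\ge R$. Since $V$ vanishes at infinity,
\[
 -V(x)=\int_1^\infty\ti V(tx)\,\frac{dt}t\ge\int_1^2\ti V(tx)\,\frac{dt}t\ge\frac c2\,e^{-\delta|x|}\qquad\text{for }|x|\ge R.
\]
In the next integral we keep only the contributions of $B(0,R)$ and $B(y,1)$, the rest being negative. For large $|y|$ we get, with some $c'>0$,
\[
 \int V(x)w(x-y)^2\,dx\le Ce^{-2\delta|y|}-c'e^{-\delta|y|}<0 .
\]
Hence $e_V\le E_V(w(\cdot-y))<e_0$.

Now let $u_n\ge0$ be a minimizing sequence for $e_V$ with $u_n\rightharpoonup u$. If $u=0$, then $\int Vu_n^2\,dx\to0$, and so $e_V\ge e_0$. Thus $u\neq0$, and Lemma \ref{min} applies.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

After rescaling, \eqref{eq} with small mass is a small perturbation of $-\De Q+Q=Q^{q-1}$. We recall the classical facts about this equation.

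\begin{thm}[{\cite{Kw,We}; see also \cite[Lemma 2.1]{CGNT}}]\label{kwong}
The equation $-\De Q+Q=Q^{q-1}$ has a positive radial solution $Q\in H^1(\R^N)$ that decays exponentially together with its first and second derivatives. The kernel of $L=-\De+1-(q-1)Q^{q-2}$ in $H^1(\R^N)$ is spanned by $\partial_1Q,\dots,\partial_NQ$.
\end{thm}

Let $m=\|Q\|_2^2$ and $Y=\{v\in H^1(\R^N):\int v\nabla Q\,dx=0\}\times\R$. For $W\in L^\infty(\R^N)$ and $\eta\in\R$ consider the Lagrangian $J_{W,\eta}\in C^2(Y)$ given by
\[
 J_{W,\eta}(v,\mu)=\frac12\|\nabla v\|_2^2+\frac12\int Wv^2\,dx-\frac1q\|v_+\|_q^q-\frac\eta p\|v_+\|_p^p
 +\frac\mu2\big(\|v\|_2^2-m\big).
\]
A point $(v,\mu)\in Y$ is critical if and only if, for some $\xi\in\R^N$,
\begin{equation}\label{proj}
 -\De v+(W+\mu)v-v_+^{q-1}-\eta v_+^{p-1}=\xi\cdot\nabla Q,\qquad \|v\|_2^2=m .
\end{equation}
In particular $\bar z=(Q,1)$ is a critical point of $J_{0,0}$.

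\begin{lemma}\label{reduce}
There are $\delta,C>0$ such that for $\|W\|_\infty+|\eta|\le\delta$ the functional $J_{W,\eta}$ has a critical point $z_W=(v_W,\mu_W)$, depending also on $\eta$, with
\begin{equation}\label{close}
 \|z_W-\bar z\|\le C\big(\|W\|_\infty+|\eta|\big).
\end{equation}
For two such potentials $W,W'$ and the same $\eta$, the critical values $I(W)=J_{W,\eta}(z_W)$ satisfy
\begin{equation}\label{expand}
 \Big|I(W')-I(W)-\frac12\int(W'-W)v_W^2\,dx\Big|\le C\big\|(W'-W)v_W\big\|_{H^{-1}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $H=J_{0,0}''(\bar z):Y\to Y^*$ is invertible. It is a compact perturbation of the Riesz isomorphism, so it suffices to prove injectivity. The equation $H(\phi,\nu)=0$ means that
\[
 L\phi+\nu Q=\xi\cdot\nabla Q\quad\text{for some }\xi\in\R^N,\qquad\int Q\phi\,dx=0 .
\]
Testing with $\xi\cdot\nabla Q$ gives $\xi=0$. Let $Z=\frac1{q-2}Q+\frac12x\cdot\nabla Q$, the derivative of $\mu^{1/(q-2)}Q(\sqrt\mu\,x)$ at $\mu=1$. It satisfies $LZ=-Q$, so testing with $Z$ gives
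\[
 0=\nu\int QZ\,dx=\nu\Big(\frac1{q-2}-\frac N4\Big)m .
\]
Since $q\ne2+\frac4N$, we get $\nu=0$. Then $\phi=0$ by Theorem \ref{kwong} and the definition of $Y$.

Put $G(z)=z-H^{-1}J_{W,\eta}'(z)$. There is a closed ball $U$ centered at $\bar z$ on which $\|G'\|\le\frac12$ for all small $\|W\|_\infty+|\eta|$. Moreover $\|J_{W,\eta}'(\bar z)\|\le C(\|W\|_\infty+|\eta|)$. So for small $\delta$ the map $G$ is a contraction of $U$. Its fixed point $z_W$ is a critical point of $J_{W,\eta}$, and
\[
 \|z-z_W\|\le2\|z-G(z)\|\le C\|J_{W,\eta}'(z)\|\qquad\text{for all }z\in U.
\]
Taking $z=\bar z$ gives \eqref{close}. Taylor's formula at the critical point $z_{W'}$ and the same estimate for $W'$ give
\[
 |J_{W',\eta}(z_W)-I(W')|\le C\|z_W-z_{W'}\|^2\le C\|J_{W',\eta}'(z_W)\|^2 .
\]
This implies \eqref{expand}, because $J_{W',\eta}(v,\mu)=J_{W,\eta}(v,\mu)+\frac12\int(W'-W)v^2\,dx$ and $J'_{W,\eta}(z_W)=0$.
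\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{D}]
Define $\eps>0$ by $\al=m\eps^{N-4/(q-2)}$. The exponent is positive, so $\eps\to0$ as $\al\to0$. Put
\[
 \eta=\be\eps^{2(q-p)/(q-2)},\qquad W_y(x)=\eps^2V(\eps(x+y))\quad\text{for }y\in\R^N .
\]
For small $\al$, Lemma \ref{reduce} applies to all $W_y$. We write $(v_y,\mu_y)=z_{W_y}$ and $\Phi(y)=I(W_y)$. By \eqref{close}, $(v_y,\mu_y)\to(Q,1)$ as $\al\to0$, uniformly in $y$.

\smallskip
{\bf Step 1.} {\it $\Phi$ is differentiable, and $\nabla\Phi(y)=-\int W_yv_y\nabla v_y\,dx$.}
For $g\in W^{1,1}(\R^N)$ and $k\to0$ in $\R^N$,
\[
 \int(W_{y+k}-W_y)g\,dx=\int W_y\big(g(\cdot-k)-g\big)\,dx=-k\cdot\int W_y\nabla g\,dx+o(|k|),
\]
and the absolute value of this integral is at most $\|W_y\|_\infty\|\nabla g\|_1|k|$. Taking $g=v_y\phi$ with $\phi\in H^1(\R^N)$ shows that $\|(W_{y+k}-W_y)v_y\|_{H^{-1}}=O(|k|)$. The claim now follows from \eqref{expand} by taking $g=v_y^2$.

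\smallskip
{\bf Step 2.} {\it $\Phi$ has a critical point.}
As $|y|\to\infty$, the functions $W_y$ stay bounded and tend to $0$ in $L^{N/2}_{loc}$. Hence $\|W_yv\|_2\to0$ for each fixed $v\in L^2(\R^N)$. By \eqref{expand} with $W=0$ and $W'=W_y$, we get $\Phi(y)\to I(0)$. A continuous function on $\R^N$ with a finite limit at infinity attains its maximum or its minimum.

\smallskip
{\bf Step 3.} {\it A critical point $y$ of $\Phi$ yields a solution.}
The pair $(v,\mu)=(v_y,\mu_y)$ solves \eqref{proj} with $W=W_y$, and $v\in H^2(\R^N)$ by elliptic regularity. Test \eqref{proj} with $\xi\cdot\nabla v$. All terms on the left except the one containing $W_y$ are integrals of derivatives of $W^{1,1}$ functions, and so they vanish. Therefore
\[
 0=-\xi\cdot\nabla\Phi(y)=\int(\xi\cdot\nabla Q)(\xi\cdot\nabla v)\,dx
 \ge|\xi|^2\,\|\nabla Q\|_2\Big(\frac1N\|\nabla Q\|_2-\|\nabla(v-Q)\|_2\Big).
\]
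For small $\al$ this forces $\xi=0$. For small $\al$ we also have $W_y+\mu\ge\frac12$. Testing \eqref{proj} with $v_-$ then gives $v\ge0$, and $v>0$ by the strong maximum principle. By the choice of $\eps$, $\eta$ and $W_y$, the pair
\[
 \la_\al=\mu\eps^{-2}>0,\qquad u_\al(x)=\eps^{-2/(q-2)}\,v(x/\eps-y)>0
\]
solves \eqref{eq} on $\R^N$, and $E_V(u_\al)=\eps^{N-2q/(q-2)}\Phi(y)$. The last exponent is negative because $q<2^*$. Finally, the Pohozaev identity $\|\nabla Q\|_2^2=\frac bq\|Q\|_q^q$ gives
\[
 \Phi(y)\to J_{0,0}(\bar z)=\Big(\frac12-\frac1b\Big)\|\nabla Q\|_2^2>0\qquad\text{as }\al\to0 .
\]
Hence $E_V(u_\al)$ is positive for small $\al$ and tends to $\infty$ as $\al\to0$.
\end{proof}

\end{document}
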